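\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tp}{\otimes}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

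\begin{document}
\title{A binomial formula and a factorization criterion for Shapovalov elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the Shapovalov element $\theta_{\bt,m}$ of every positive real root $\bt$ and every degree $m$, for any symmetrizable Kac-Moody algebra and its quantum group. It is a sum of monomials in the Chevalley generators whose coefficients are products of Gaussian binomials and powers of $q$. It has neither poles nor zeros on the Kac-Kazhdan hyperplane. If some simple coroot enters $\bt^\vee$ with multiplicity one, we write $\theta_{\bt,m}$ as a product of $m$ explicit factors of weight $-\bt$. Otherwise we prove, for $q=1$ and almost all $q$, that generically no such factorization exists for any $m\geqslant 2$. In finite type this happens for exactly three roots, one each in $G_2$, $F_4$ and $E_8$. This corrects a factorization theorem stated in arXiv:2301.02624.
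\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37, 17B67}

\section{Introduction}

Homomorphisms between Verma modules are determined by extremal vectors, the weight vectors killed by all positive root vectors. For a simple Lie algebra, every such homomorphism is a composition of elementary ones \cite{BGG}. These are labeled by a positive root $\bt$ and an integer $m\geqslant 1$, and they exist when the highest weight $\la$ lies on the hyperplane $(\la+\rho,\bt^\vee)=m$. The corresponding extremal vector is obtained from the highest vector by the Shapovalov element $\theta_{\bt,m}(\la)$, \cite{Sh}. The same hyperplanes govern reducibility for Kac-Moody algebras \cite{KK} and for quantum groups \cite{DCK}.

Malikov, Feigin and Fuchs \cite{MFF} presented $\theta_{\bt,m}$ as a product of complex powers of the Chevalley generators; for the quantum version see \cite{IM}. Converting this product to a polynomial takes a recursive calculation, cf.\ \cite{dG}. The inductive construction of $\theta_{\bt,m}$ was studied by Kumar and Letzter \cite{KL}, and Musson \cite{Mus2} has recently found a formula for the coefficients arising in its induction step. Closed expressions are known for special roots \cite{Do}, in type $A$ \cite{Mus1,CM}, and for certain projections in rank two \cite{FW}.

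The work closest to ours is that of Mudrov \cite{M1,M2}. He expresses $\theta_{\bt,1}$, for generic $\la$, through matrix elements of the inverse Shapovalov form. The answer is explicit for $q=1$, for non-exceptional quantum groups \cite{AM} and for $G_2$. For the other quantum groups it depends on entries of the R-matrix that are left uncomputed. In \cite{M1} he factors $\theta_{\bt,m}$ into $m$ elements of weight $-\bt$ for all roots of simple Lie algebras but three. Theorem 5.3 of \cite{M2} asserts such a factorization for all roots.

In this paper we treat both questions, the explicit form and the factorization, for all real roots of symmetrizable Kac-Moody algebras. Let $s_{i_1}\cdots s_{i_L}$ be a symmetric reduced expression of the reflection $s_\bt$, and let $f_{i_1}^{a_1}\cdots f_{i_L}^{a_L}$ be the monomial of \cite{MFF}. For $q=1$ our formula reads
$$
\theta_{\bt,m}(\la)=\sum_{b_1\al_{i_1}+\ldots+b_L\al_{i_L}=m\bt}\binom{a_1}{b_1}\cdots\binom{a_L}{b_L}\,f_{i_1}^{b_1}\cdots f_{i_L}^{b_L},\qquad b_l\in\Z_+ .
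$$
The idea is that the substitution $f_i\mapsto f_i+1$ respects the Serre relations. It does not change the top component of a polynomial, and it turns complex powers into binomial series. In the quantum case the unit is replaced with a generator of a quantum torus. The result is Theorem \ref{formula}. It needs no R-matrix, and it gives a non-zero extremal vector at every point of the hyperplane.

The same series yield a left factor of $\theta_{\bt,m}$ of weight $-(\nu,\bt^\vee)\bt$ for every dominant integral $\nu$ with $(\nu,\bt^\vee)\leqslant m$. If $(\nu,\bt^\vee)=1$ for some $\nu$, we get a complete factorization. This extends \cite{M1} to Kac-Moody algebras and to all points of the hyperplane.

We then prove that this condition on $\bt$ is necessary. As in \cite{M1,M2}, we work with extremal vectors in the tensor product of a Verma module and an auxiliary module, cf.\ \cite{ES}. For the latter we take the algebra of functions on the big cell. When $\la$ goes to infinity along the hyperplane, a factorization of $\theta_{\bt,m}$ degenerates to a Miura-type factorization of $\partial^m$, where $\partial$ is the vector field of $f_\bt$. We show that the latter forces a simple coroot to enter $\bt^\vee$ with multiplicity one. Thus the three exceptions of \cite{M1} cannot be removed, and the factorization part of \cite[Theorem 5.3]{M2} is false as stated. We also give a counterexample in $\mathfrak{sp}(4)$ that can be checked by hand.

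Section 3 contains the binomial formula, Section 4 the factorization, and Section 5 its converse.

\section{Preliminaries}

Let $\g=\g_-\oplus\h\oplus\g_+$ be a symmetrizable Kac-Moody algebra \cite{K} with simple roots $\al_1,\ldots,\al_r$. Let $\Gamma$ be the root lattice and $\Gamma_+$ its positive semigroup. Normalize the invariant form so that $d_i=\frac12(\al_i,\al_i)\in\N=\{1,2,\ldots\}$, and put $\bt^\vee=2\bt/(\bt,\bt)$ for a real root $\bt$. Choose $\omega_i,\rho\in\h^*$ with $(\omega_i,\al_j^\vee)=\dt_{ij}$ and $(\rho,\al_j^\vee)=1$. The shifted action of the Weyl group is $w\cdot\la=w(\la+\rho)-\rho$.

Throughout, $q=e^\hbar$ and $q^z=e^{\hbar z}$. Either $\hbar=0$ or $q$ is not a root of unity; ``all $q$'' refers to these values. ``Almost all $q$'' means all of them except for finitely many algebraic numbers different from $1$. Put
$$
q_i=q^{d_i},\qquad [z]_i=\frac{q_i^z-q_i^{-z}}{q_i-q_i^{-1}},\qquad \qbin{z}{b}_i=\prod_{s=1}^b\frac{[z-s+1]_i}{[s]_i},\qquad z\in\C,\ b\in\Z_+,
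$$
with $[z]_i=z$ for $q=1$.

The quantum group $U_q(\g)$ has generators $e_i,f_i,K_i^{\pm1}$. They satisfy the quantum Serre relations and
$$
K_ie_j=q^{(\al_i,\al_j)}e_jK_i,\qquad K_if_j=q^{-(\al_i,\al_j)}f_jK_i,\qquad [e_i,f_j]=\dt_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
$$
and the $K_i$ commute. The comultiplication is
$$
\Delta(e_i)=e_i\tp K_i+1\tp e_i,\qquad \Delta(f_i)=f_i\tp1+K_i^{-1}\tp f_i,\qquad\Delta(K_i)=K_i\tp K_i.
$$
For $q=1$ we mean $U(\g)$, with $K_i=1$ in $\Delta$. Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and the $f_i$, and let $U^\pm_\mu$ be their subspaces of weight $\pm\mu$. The Verma module of highest weight $\la$ is $V_\la=U^-v_\la\simeq U^-$. A weight vector is called extremal if all $e_i$ kill it.

Fix a positive real root $\bt$ and write
$$
\bt=\sum_i\ell_i\al_i,\qquad \bt^\vee=\sum_i\ell_i^\vee\al_i^\vee,\qquad \ell_i^\vee=(\omega_i,\bt^\vee)\in\Z_+ .
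$$
The support of $\bt$ is the set of $i$ with $\ell_i>0$. For $m\in\Z_+$ put
$$
\Hc_{\bt,m}=\{\la\in\h^*\mid(\la+\rho,\bt^\vee)=m\}.
$$
A Shapovalov element at $\la\in\Hc_{\bt,m}$ is a non-zero $\theta\in U^-_{m\bt}$ such that $\theta v_\la$ is extremal. For generic $\la$ it is unique up to a scalar, cf.\ \cite{IM}.

For $q\neq1$ the De Concini-Kac condition $q^{2(\la+\rho,\bt)}=q^{m(\bt,\bt)}$ also admits the translates of $\Hc_{\bt,m}$ by $\pi\sqrt{-1}\,\xi/\hbar$ with $(\xi,\Gamma)\subset\Z$. Such a translation only changes the signs of the $e_i$ and $K_i$ on $V_\la\simeq U^-$. So it is enough to consider $\Hc_{\bt,m}$.

The reflection $s_\bt$ has a symmetric reduced expression. Indeed, if $\bt$ is not simple, choose $i$ with $(\bt,\al_i)>0$. Then $s_\bt\al_i$ is a negative root other than $-\al_i$, so $s_is_\bt s_i$ is shorter than $s_\bt$ by two, and induction applies. We fix such an expression:
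$$
s_\bt=s_{i_1}\cdots s_{i_L},\qquad \bi=(i_1,\ldots,i_L),\qquad L=2n+1,\qquad i_l=i_{L+1-l}.
$$
Then $\bt=w\al_{j}$, where $w=s_{i_1}\cdots s_{i_n}$ and $j=i_{n+1}$.

A function of $\la$ is called regular if it is a Laurent polynomial in the $q^{(\la,\al_i)}$, or a polynomial in the $(\la,\al_i)$ when $q=1$. ``Generic'' means outside the zero set of a non-zero regular function. The operators $e_i$ on $V_\la\simeq U^-$ depend regularly on $\la$. A regular function on $\h^*$ vanishes if it vanishes on the dominant integral weights. For $m\geqslant1$, a regular function on $\Hc_{\bt,m}$ vanishes if it vanishes on
\begin{equation}\label{dense}
\{w\cdot\mu\mid \mu\ \mbox{is dominant integral},\ (\mu+\rho,\al_j^\vee)=m\}.
\end{equation}
This is because it is a Laurent polynomial in the $q^{(\mu,\al_i)}$ with $i\ne j$ (a polynomial in the $(\mu,\al_i)$ if $q=1$), and these variables run independently over infinite sets.

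\section{The binomial formula}

Let $T$ be the algebra generated by $x_1^{\pm1},\ldots,x_r^{\pm1}$ subject to $x_ix_k=q^{(\al_i,\al_k)}x_kx_i$ for $i>k$. For $\mu=\sum\mu_i\al_i\in\Gamma$ put $x^\mu=x_1^{\mu_1}\cdots x_r^{\mu_r}$. The assignment $f_i\mapsto x_i$ defines a homomorphism $\chi\colon U^-\to T$. Indeed,
$$
\sum_{s=0}^p(-1)^s\qbin{p}{s}_iz^s=\prod_{s=0}^{p-1}(1-q_i^{p-1-2s}z),\qquad p=1-(\al_i^\vee,\al_k),\quad i\neq k,
$$
vanishes at $z=q^{\pm(\al_i,\al_k)}$, so the Serre relations hold in $T$. This is a special case of Feigin's homomorphisms \cite{IM}.

The elements $f_i\tp1$ and $(K_i^{-1}\tp x_i)^{\pm1}$ generate a subalgebra in $U_q(\g)\tp T$. We rename them $f_i$ and $x_i^{\pm1}$. This subalgebra is $U^-\tp T$ with the cross-relations $x_if_k=q^{(\al_i,\al_k)}f_kx_i$. Let $\Bc=\prod_{\mu\in\Gamma_+}U^-_\mu\tp T$ be its completion. Then $(\mathrm{id}\tp\chi)\circ\Delta$ gives a homomorphism
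$$
\varphi\colon U^-\to\Bc,\qquad \varphi(f_i)=y_i:=f_i+x_i .
$$
For $u\in U^-_\gm$, the component of $\varphi(u)$ in $U_0^-\tp T$ is $\chi(u)$, and its component in $U^-_\gm\tp T$ is $u$. So $\varphi$ is injective on $U^-_\gm$. The $y_i$ are invertible in $\Bc$; in particular, the $f_i$ are not zero divisors in $U^-$.

Let $\bj=(j_1,\ldots,j_p)$ be any word. For $\ba,\bb\in\C^p$ put $|\ba|=\sum_l a_l\al_{j_l}$ and
\begin{equation}\label{E}
E(\ba,\bb)=\sum_ld_{j_l}b_l(a_l-b_l)+\sum_{\substack{k<l\\ j_k\leqslant j_l}}(\al_{j_k},\al_{j_l})(a_k-b_k)b_l-\sum_{\substack{k<l\\ j_k>j_l}}(\al_{j_k},\al_{j_l})b_ka_l .
\end{equation}
If $|\ba|\in\Gamma_+$, define a series in $\Bc$ and a finite sum in $U^-_{|\ba|}$ by
\begin{align}
\Psi_\bj(\ba)&=\sum_{\bb\in\Z_+^p}q^{E(\ba,\bb)}\qbin{a_1}{b_1}_{j_1}\cdots\qbin{a_p}{b_p}_{j_p}f_{j_1}^{b_1}\cdots f_{j_p}^{b_p}\,x^{|\ba|-|\bb|},\nonumber\\
\Theta_\bj(\ba)&=\sum_{\bb\in\Z_+^p,\ |\bb|=|\ba|}q^{E(\ba,\bb)}\qbin{a_1}{b_1}_{j_1}\cdots\qbin{a_p}{b_p}_{j_p}f_{j_1}^{b_1}\cdots f_{j_p}^{b_p}.\label{Theta}
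\end{align}
All coefficients are Laurent polynomials in the $q_{j_l}^{a_l}$, or polynomials in the $a_l$ if $q=1$.

\begin{lemma}\label{expansion}
Let $\ba\in\Z^p$ and $|\ba|\in\Gamma_+$. Then $y_{j_1}^{a_1}\cdots y_{j_p}^{a_p}$ is a non-zero multiple of $\Psi_\bj(\ba)$. If this product equals $\varphi(u)$ for some $u\in U^-_{|\ba|}$, then $u$ is a non-zero multiple of $\Theta_\bj(\ba)$, and $\varphi(\Theta_\bj(\ba))=\Psi_\bj(\ba)$.
\end{lemma}
\begin{proof}
Since $x_if_i=q_i^2f_ix_i$, the $q$-Pascal rule gives, for all $a\in\Z$,
$$
y_i^a=\sum_{b\geqslant0}q_i^{b(a-b)}\qbin{a}{b}_if_i^bx_i^{a-b}.
$$
Multiply these series and put $\bc=\ba-\bb$. Moving the $x$'s to the right produces $q$ to the power $\sum_{k<l}(\al_{j_k},\al_{j_l})c_kb_l$. Next,
$$
x_{j_1}^{c_1}\cdots x_{j_p}^{c_p}=q^{Q(\bc)}x^{|\bc|},\qquad Q(\bc)=\sum_{k<l,\ j_k>j_l}(\al_{j_k},\al_{j_l})c_kc_l .
$$
As $c_kb_l+c_kc_l=a_ka_l-b_ka_l$, the total exponent is $Q(\ba)+E(\ba,\bb)$. So the product is $q^{Q(\ba)}\Psi_\bj(\ba)$. If it equals $\varphi(u)$, its component in $U^-_{|\ba|}\tp T$ gives $u=q^{Q(\ba)}\Theta_\bj(\ba)$.
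\end{proof}

For a reduced word $\bj$ define the exponents of \cite{MFF} by
\begin{equation}\label{exponents}
a_l^\bj(\la)=\bigl(s_{j_{l+1}}\cdots s_{j_p}(\la+\rho),\al_{j_l}^\vee\bigr),\qquad l=1,\ldots,p.
\end{equation}
When they all lie in $\N$, as they do for dominant integral $\la$, put $F_\bj(\la)=f_{j_1}^{a^\bj_1(\la)}\cdots f_{j_p}^{a^\bj_p(\la)}$. The next lemma is Verma's classical argument, cf.\ \cite{Sh}, with an auxiliary module added.

\begin{lemma}\label{verma}
Let $\mu$ be dominant integral and let $V$ be an integrable module. Let $u\in V\tp V_\mu$ be an extremal vector of weight $\zeta$ with all $a^\bj_l(\zeta)\in\N$. Then $F_\bj(\zeta)u$ is extremal and belongs to $V\tp U^-F_\bj(\mu)v_\mu$.
\end{lemma}
\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Put $i=j_1$, $\bj'=(j_2,\ldots,j_p)$, $a=a_1^\bj(\zeta)$ and $u'=F_{\bj'}(\zeta)u$. Since $u'$ is extremal,
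\begin{equation}\label{sl2}
e_if_i^ku'=[k]_i[a-k]_if_i^{k-1}u',
\end{equation}
so $f_i^au'$ is extremal. Applied to $v_\mu$, this also shows that $N'=U^-F_{\bj'}(\mu)v_\mu$ and $N=U^-F_\bj(\mu)v_\mu$ are submodules.

The Serre relations imply that $f_i$ is locally nilpotent on $N'/N$, hence on $V\tp(N'/N)$. By induction $u'\in V\tp N'$, so $f_i^ku'\in V\tp N$ for large $k$. Using (\ref{sl2}) we can lower $k$ down to $a$.
\end{proof}

Write $\ba(\la)$ for the vector of exponents (\ref{exponents}) of the symmetric word $\bi$. Then $|\ba(\la)|=\la-s_\bt\cdot\la=(\la+\rho,\bt^\vee)\bt$. Define
\begin{equation}\label{main-formula}
\theta_{\bt,m}(\la)=\Theta_\bi\bigl(\ba(\la)\bigr),\qquad\la\in\Hc_{\bt,m}.
\end{equation}

\begin{thm}\label{formula}
For all $q$, all $m\geqslant1$ and every $\la\in\Hc_{\bt,m}$, the sum (\ref{main-formula}) is a Shapovalov element. It is a regular function of $\la$, and it satisfies
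\begin{equation}\label{phi-theta}
\varphi\bigl(\theta_{\bt,m}(\la)\bigr)=\Psi_\bi\bigl(\ba(\la)\bigr),\qquad\chi\bigl(\theta_{\bt,m}(\la)\bigr)=x^{m\bt}.
\end{equation}
\end{thm}
\begin{proof}
Each $q_{i_l}^{a_l(\la)}$ has the form $q^{(\la+\rho,\gm)}$ for a root $\gm$. So $\theta_{\bt,m}$ and all components of $\Psi_\bi(\ba(\la))$ are regular.

Let $\la=w\cdot\mu$ belong to the set (\ref{dense}), and put $\bj=(i_1,\ldots,i_n)$. The vector $f_j^mv_\mu$ is extremal of weight $s_j\cdot\mu$. Since $(i_1,\ldots,i_{n+1})$ is reduced, the exponents $a_l^\bj(s_j\cdot\mu)$ lie in $\N$. Lemma \ref{verma} with trivial $V$ gives $\theta\in U^-_{m\bt}$ such that
$$
F_\bj(s_j\cdot\mu)f_j^m=\theta F_\bj(\mu),
$$
and $\theta F_\bj(\mu)v_\mu$ is extremal. As $F_\bj(\mu)$ is not a zero divisor, $U^-F_\bj(\mu)v_\mu\simeq V_\la$. Hence $\theta v_\la$ is extremal.

From $\la+\rho=w(\mu+\rho)$ we find, for $l\leqslant n$,
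$$
a_l(\la)=a_l^\bj(s_j\cdot\mu),\qquad a_{n+1}(\la)=m,\qquad a_{L+1-l}(\la)=-a^\bj_l(\mu).
$$
Therefore $\varphi(\theta)=y_{i_1}^{a_1(\la)}\cdots y_{i_L}^{a_L(\la)}$. By Lemma \ref{expansion}, $\theta_{\bt,m}(\la)$ is proportional to $\theta$ and satisfies the first equality in (\ref{phi-theta}).

This equality and the equations $e_i\theta_{\bt,m}(\la)v_\la=0$ are identities between regular functions. So they extend from (\ref{dense}) to all of $\Hc_{\bt,m}$. The term $\bb=0$ of $\Psi_\bi$ gives the second equality in (\ref{phi-theta}). In particular, $\theta_{\bt,m}(\la)\neq0$.
\end{proof}

For example, take $\g=\mathfrak{sl}(3)$ with $d_i=1$, and $\bi=(1,2,1)$. Then
$$
\theta_{\bt,1}=q^{1-a}\bigl([a]_1f_1f_2+[1-a]_1f_2f_1\bigr),\qquad a=(\la+\rho,\al_2^\vee).
$$
For the short root $\bt=2\al_1+\al_2$ of $G_2$, with $\bi=(1,2,1,2,1)$, $q=1$ and $a=(\la+\rho,\al_1^\vee)$, we get
$$
6\,\theta_{\bt,1}=(1-a)(2-a)f_1^2f_2+2(1+a)(2-a)f_1f_2f_1+a(1+a)f_2f_1^2 .
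$$

\section{Factorization of Shapovalov elements}

Let $\nu$ be a dominant integral weight and $k=(\nu,\bt^\vee)$. For $\la\in\h^*$ put
$$
\bc(\la)=\bigl(a_1(\la),\ldots,a_L(\la),-a_L(\la-\nu),\ldots,-a_1(\la-\nu)\bigr),\qquad P_\nu(\la)=\Theta_{\bi\bi}\bigl(\bc(\la)\bigr),
$$
where $\bi\bi$ is the word $\bi$ written twice. Since $|\bc(\la)|=k\bt$, this is a regular function $\h^*\to U^-_{k\bt}$. Put $\theta_{\bt,0}=1$ and $\kappa=\sum_{i>l}\ell_i\ell_l(\al_i,\al_l)$.

\begin{propn}\label{factor}
For all $q$, all $m\geqslant\max(k,1)$ and every $\la\in\Hc_{\bt,m}$,
$$
\theta_{\bt,m}(\la)=q^{-\kappa k(m-k)}P_\nu(\la)\,\theta_{\bt,m-k}(\la-\nu).
$$
\end{propn}
\begin{proof}
Suppose first that $\mu=\la-\nu$ is dominant integral, with no other condition on $\la$. Let $V$ be an integrable module with highest vector $v_\nu$. Apply Lemma \ref{verma} to $v_\nu\tp v_\mu$ and take the component along $v_\nu$. This gives $F_\bi(\la)=PF_\bi(\la-\nu)$ for some $P\in U^-_{k\bt}$. By Lemma \ref{expansion},
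$$
\varphi\bigl(P_\nu(\la)\bigr)=\Psi_{\bi\bi}\bigl(\bc(\la)\bigr).
$$
By regularity this holds for all $\la\in\h^*$. In particular $\chi(P_\nu(\la))=x^{k\bt}$.

Now let $\la\in\Hc_{\bt,m}$ be integral, and write $Y(\la)=y_{i_1}^{a_1(\la)}\cdots y_{i_L}^{a_L(\la)}$. By Lemma \ref{expansion} and (\ref{phi-theta}), up to non-zero scalars, $\varphi$ acts as follows:
$$
P_\nu(\la)\mapsto Y(\la)Y(\la-\nu)^{-1},\qquad\theta_{\bt,m-k}(\la-\nu)\mapsto Y(\la-\nu),\qquad\theta_{\bt,m}(\la)\mapsto Y(\la).
$$
This includes the case $m=k$, where the product $Y(\la-\nu)$ cancels to $1$ from the middle. Hence the two sides of the required identity are proportional. Applying $\chi$ and using $x^{k\bt}x^{(m-k)\bt}=q^{\kappa k(m-k)}x^{m\bt}$, we see that they are equal. Regularity extends the identity to all $\la\in\Hc_{\bt,m}$.
\end{proof}

If $\ell_i^\vee=1$, we take $\nu=\omega_i$ and iterate:
\begin{equation}\label{complete}
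\theta_{\bt,m}(\la)=q^{-\kappa m(m-1)/2}\,P_{\omega_i}(\la)\,P_{\omega_i}(\la-\omega_i)\cdots P_{\omega_i}\bigl(\la-(m-1)\omega_i\bigr).
\end{equation}

In \cite{M2} a factorization is attached to every $i$ in the support of $\bt$, by means of the weight $\omega_i/\ell_i^\vee$. This weight is not integral when $\ell_i^\vee>1$, and then the factorization fails.

Here is the smallest example. Let $q=1$ and $\g=\mathfrak{sp}(4)$ with $\al_1$ short. Take $\bt=\al_1+\al_2$ and $i=2$, so that $\bt^\vee=\al_1^\vee+2\al_2^\vee$. The factor in \cite{M2} is proportional to
$$
Y=tf_1f_2-(t+2)f_2f_1,\qquad t=(\la,\al_1^\vee),
$$
which is determined by the condition $e_1Yv_\la=0$. Both $\bt$ and $\omega_2$ are orthogonal to $\al_1$, so the shifts do not change $t$. Thus \cite[Proposition 4.4 and Theorem 5.3]{M2} assert that $Y^2v_\la$ is extremal for generic $\la\in\Hc_{\bt,2}$, and hence for all $\la\in\Hc_{\bt,2}$. But at the point $t=0$, $(\la,\al_2^\vee)=-\frac12$ we have $Y^2=4(f_2f_1)^2$ and
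$$
e_2(f_2f_1)^2v_\la=\tfrac12(f_2f_1^2-f_1f_2f_1)v_\la\neq0 .
$$
The proof of \cite[Proposition 4.3]{M2} treats the vector $v_a^m$ as regular on $\Hc_{\bt,m}$, whereas it depends on $\la$ and may have a pole there.

\section{Obstruction to factorization}

We say that $\theta_{\bt,m}(\la)$ \emph{splits} if it equals $Y_m\cdots Y_1$ with $Y_k\in U^-_{\mu_k}$ and all $\mu_k\neq0$. We do not require that $\mu_k=\bt$, nor do we restrict the dependence of the factors on $\la$. Until Theorem \ref{criterion} we assume $q=1$ and $m\geqslant2$. We write $f_\gm$ for a non-zero vector in $\g_{-\gm}$ when $\gm$ is real, and $S$ for the antipode.

Let $\Oc=\bigoplus_\mu(U^+_\mu)^*$, with the product dual to the comultiplication. By the PBW theorem it is a polynomial algebra. We extend $a\in\Oc$ to a functional on $U(\g)$ vanishing on $(\g_-+\h)U(\g)$. Then $\g$ acts on $\Oc$ by the derivations $(za)(u)=a(uz)$, and $(U^+_\mu)^*$ has weight $-\mu$.

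Let $\Ac=\Oc\tp U^-$ be the smash product, in which $[z,a]=z(a)$ for $z\in\g_-$. Its weight spaces are finite dimensional. It has no zero divisors, since its associated graded algebra is $\Oc\tp\mathrm{Sym}(\g_-)$. Denote by $\partial$ the element $f_\bt\in\Ac$, as well as its action on functionals, and let $\Oc[\partial]=\Oc\tp\C[f_\bt]\subset\Ac$.

We view $Z\in\Ac$ as a linear map $U^+\to U^-$. Evaluation $Z\mapsto Z(1)$ is an algebra homomorphism, because $(za)(1)=0$ for $z\in\g_-$. Identify $\Ac$ with $\Oc\tp V_\la$ by $Z\mapsto Z(1\tp v_\la)$. Then $Z$ is killed by $\g_+$ if and only if $Z(ue_i)v_\la=-e_iZ(u)v_\la$ for all $u$ and $i$. So every $Y\in U^-_\mu$ has a unique extremal lift $\hat Y_\la\in\Ac$ with $\hat Y_\la(1)=Y$, namely
\begin{equation}\label{lift}
\hat Y_\la(u)v_\la=S(u)Yv_\la,\qquad u\in U^+ .
\end{equation}
Right multiplication by $\hat Y_\la$ is a $\g$-homomorphism $\Oc\tp V_{\la-\mu}\to\Oc\tp V_\la$. By uniqueness,
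\begin{equation}\label{mult}
\widehat{(XY)}_\la=\hat X_{\la-\mu}\hat Y_\la .
\end{equation}
The lift of $\theta_{\bt,m}(\la)$ at $\la$ is $1\tp\theta_{\bt,m}(\la)$.

Fix $\xi\in\h^*$ orthogonal to $\bt$ and to no other positive root. This is possible because $\bt$ is real.

\begin{lemma}\label{limit}
Let $\zeta\in\h^*$. For infinitely many $t\in\N$, let $Z_t\in\Ac$ be an element of fixed weight that is extremal in $\Oc\tp V_{\zeta+t\xi}$. If $Z_t\to Z$ as $t\to\infty$, then $Z\in\Oc[\partial]$.
\end{lemma}
\begin{proof}
For $z\in\g_\gm$, $\gm>0$, and $u\in U^-$ we have $zu=\sum u^{(1)}\bigl((\ad\,Su^{(2)})z\bigr)$ in Sweedler notation. So $z$ acts on $V_\la\simeq U^-$ as $A_z+B_{z,\la}$. Here $A_z$ does not depend on $\la$, and
$$
B_{z,\la}u=\sum u^{(1)}b_{z,\la}(u^{(2)}),
$$
where $b_{z,\la}$ is the functional $u\mapsto\la\bigl((\ad\,Su)z\bigr)$ on $U^-_\gm$, extended by zero to the other weights. Dividing the equation $zZ_t=0$ by $t$ and passing to the limit, we get $(\mathrm{id}\tp B_{z,\xi})Z=0$.

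The transpose of $B_{z,\xi}$ is multiplication by $b_{z,\xi}$ in the graded dual of $U^-$. This dual is a commutative algebra whose space of indecomposable elements is the graded dual of $\g_-$. On $z'\in\g_{-\gm}$ we have $b_{z,\xi}(z')=(\xi,\gm)(z,z')$. Hence the quotient by the ideal generated by all $b_{z,\xi}$ with $\gm\neq\bt$ is generated by one element of degree $\bt$.

Therefore the common kernel of the corresponding $B_{z,\xi}$ has dimension at most one in each degree $k\bt$, and is zero in the other degrees. It contains $\C[f_\bt]$, because no root $\gm\ne\bt$ is a positive multiple of $\bt$. So it equals $\C[f_\bt]$.
\end{proof}

\begin{propn}\label{degeneration}
Suppose $\theta_{\bt,m}(\la)$ splits for generic $\la\in\Hc_{\bt,m}$. Then there are $\psi_1,\ldots,\psi_m\in\Oc$ of weight $-\bt$, with $\psi_1\neq0$, such that
\begin{equation}\label{miura}
\partial^m=(\partial+\psi_m)\cdots(\partial+\psi_1).
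\end{equation}
\end{propn}
\begin{proof}
Choose $\la_0\in\Hc_{\bt,m}$ so that $\theta_{\bt,m}(\la_0+t\xi)=Y_m\cdots Y_1$ splits for all large $t\in\N$. Passing to a subsequence, we may assume that the weights $\mu_k$ do not depend on $t$. Lift the factors according to (\ref{mult}) and rescale each lift to have norm one in its weight space. Along a further subsequence they converge to non-zero elements $Z_k$. By Lemma \ref{limit}, $Z_k\in\Oc[\partial]$.

The product $Z_m\cdots Z_1$ is non-zero. It lies in $1\tp U^-_{m\bt}$ and in $\Oc[\partial]$, so it is a multiple of $\partial^m$. The leading coefficients of the $Z_k$ are weight vectors in $\Oc$ whose product is a non-zero constant. Hence they are constants, and $\mu_k=r_k\bt$, where $r_k$ is the order of $Z_k$. Since $\mu_k\neq0$ and $\sum r_k=m$, all $r_k$ equal $1$. This gives (\ref{miura}), with $\partial+\psi_k$ proportional to $Z_k$.

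Let $\{z_s\}$ and $\{z^s\}$ be dual root bases of $\g_+$ and $\g_-$. The Casimir operator acts on $V_\la$ by a scalar \cite[Chapter 2]{K}. For $Y\in U^-_\bt$ and $\la\in\Hc_{\bt,m}$ this means
$$
\sum_sz^sz_sYv_\la=\eta Yv_\la,\qquad\eta=(\la+\rho,\bt)-\tfrac12(\bt,\bt)=\tfrac{m-1}2(\bt,\bt)\neq0 .
$$
By (\ref{lift}) we obtain $\eta\hat Y_\la(1)=-\sum_sz^s\hat Y_\la(z_s)$. This linear relation does not depend on $t$, so it holds for $\partial+\psi_1$. If $\psi_1$ were zero, it would read $\eta f_\bt=0$.
\end{proof}

To solve (\ref{miura}) we use the derivations
$$
(D_ia)(u)=a(e_iu),\qquad u\in U^+,
$$
of $\Oc$. They are locally nilpotent, and their common kernel is $\C$.

For $\nu\in\h^*$ let $c_\nu(u)$ be the coefficient of $v_\nu$ in $uv_\nu$, $u\in U(\g)$. In the algebra $U(\g)^*$ we have $c_\nu c_{\nu'}=c_{\nu+\nu'}$ and $c_0=1$. Suppose that a functional $c$ vanishes on $\g_-U(\g)$ and satisfies $c(hu)=\nu(h)c(u)$ for $h\in\h$. If its restriction to $U^+$ is $a\in\Oc$, then $c=c_\nu a$, as both sides have these properties. In particular,
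$$
\partial c_\nu=c_\nu\dt_\nu,\qquad\mbox{where}\quad\dt_\nu(u)=\nu\bigl((\ad\,u)f_\bt\bigr),\quad u\in U^+_\bt .
$$
Put $\dt_i=\dt_{\omega_i}$, so that $\dt_\nu=\sum_i(\nu,\al_i^\vee)\dt_i$, and put
$$
\si_i=\partial\dt_i+\dt_i^2=c_{-\omega_i}\partial^2c_{\omega_i},\qquad\pi_i=D_i\dt_i .
$$

Let $v_i$ be the highest vector of the irreducible module of highest weight $\omega_i$. For $u\in U^+$, the numbers $\dt_i(u)$ and $\si_i(u)$ are the coefficients of $v_i$ in $uf_\bt v_i$ and $uf_\bt^2v_i$. This module is integrable, hence
\begin{equation}\label{nonzero}
\dt_i\neq0\iff\ell_i^\vee\geqslant1,\qquad\si_i\neq0\iff\ell_i^\vee\geqslant2 .
\end{equation}
For $a\in\{\dt_i,\si_i\}$ and $j\neq i$ we have
\begin{equation}\label{degrees}
D_ja=0,\qquad D_i^2a=0,\qquad D_j^{p+1}D_ia=0,\quad\mbox{where}\ p=-(\al_i,\al_j^\vee),
\end{equation}
because $\omega_i-\al_j$, $\omega_i-2\al_i$ and $\omega_i-\al_i-(p+1)\al_j$ are not weights of the module. In particular, $\pi_i\neq0$ for $i$ in the support of $\bt$.

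\begin{lemma}\label{pair}
Let $i\neq j$ belong to the support of $\bt$. After interchanging $i$ and $j$ if necessary, $D_j^p\pi_i\neq0$ for $p=-(\al_i,\al_j^\vee)$.
\end{lemma}
\begin{proof}
We have $(D_j^p\pi_i)(u)=\omega_i\bigl((\ad\,e_ie_j^pu)f_\bt\bigr)$, and $(\ad\,e_j)^pf_{s_j\al_i}$ is a non-zero multiple of $f_i$. So it suffices to show that $(\ad\,U^+)f_\bt$ contains $f_{s_j\al_i}$ or $f_{s_i\al_j}$.

We use induction on the height of $\bt$. Choose $l$ with $(\bt,\al_l)>0$ and put $\gm=s_l\bt$. This is a positive root of smaller height, and $f_\gm\in(\ad\,U^+)f_\bt$ by $\mathfrak{sl}(2)$-theory. If both $i$ and $j$ are in the support of $\gm$, induction applies.

Otherwise we may assume that $l=j$ is not in the support of $\gm$, while $i$ is. Since $\pi_i\neq0$ for the root $\gm$, we have $f_i=(\ad\,u)f_\gm$ for some $u\in U^+_{\gm-\al_i}$. This $u$ involves only the $e_k$ with $k\neq j$. An automorphism of $\g$ lifting $s_j$ sends these $e_k$ into $\g_+$. Applying it, we get $f_{s_j\al_i}\in(\ad\,U^+)f_\bt$.
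\end{proof}

\begin{propn}\label{rigid}
If $\psi_1,\ldots,\psi_m\in\Oc$ of weight $-\bt$ satisfy (\ref{miura}), then each $\psi_k$ is a linear combination of those $\dt_i$ for which $\ell_i^\vee=1$.
\end{propn}
\begin{proof}
We first show that $\psi_k$ is an integer combination of all the $\dt_i$. For $a\in\Oc$, the functional $u\mapsto a(e_iu)$ on $U(\g)$ vanishes on $\g_-U(\g)$ and equals $c_{-\al_i}D_ia$. Left multiplication by $e_i$ commutes with right multiplication by $f_\bt$, whence
$$
D_i\partial=(\partial-\dt_{\al_i})D_i .
$$
Fix $i$ in the support of $\bt$ and write $D=D_i$, $\pi=\pi_i$. Since $D\dt_{\al_i}=2\pi$ and $D\pi=0$, induction on $s$ gives
$$
D^s\partial=(\partial-s\dt_{\al_i})D^s-s(s-1)\pi D^{s-1}.
$$

Let $\deg a$ be the largest $d$ with $D^da\ne0$. For $\deg a\leqslant d$ put $[a]_d=D^da/d!$. The Leibniz rule and the last formula show that, for $\deg a\leqslant d$ and $\deg b\leqslant d'$,
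$$
[ab]_{d+d'}=[a]_d[b]_{d'},\qquad\deg\partial a\leqslant d+1,\qquad[\partial a]_{d+1}=-d\pi[a]_d .
$$
Put $p_k=\max(1,\deg\psi_k)$. It follows that $\partial+\psi_k$ raises the degree of any element of sufficiently large degree by exactly $p_k$.

Apply (\ref{miura}) to $\dt_i^s$, which has degree $s$. For large $s$, comparison of degrees gives $p_k=1$ for all $k$. Comparison of the coefficients $[\,\cdot\,]_{s+m}$ then gives
$$
\prod_{k=1}^m\bigl(D\psi_k-(s+k-1)\pi\bigr)=\prod_{k=1}^m\bigl(-(s+k-1)\pi\bigr).
$$
This is an identity of polynomials in $s$ over the fraction field of $\Oc$. Comparing their roots, we find $D_i\psi_k=n_{ki}\pi_i$ with $n_{ki}\in\Z$.

For $i$ outside the support, $D_i\psi_k=0$ for weight reasons. From now on the indices $i,j$ run over the support. By (\ref{degrees}), all the derivations $D_1,\ldots,D_r$ kill $\psi_k-\sum_in_{ki}\dt_i$. This element has non-zero weight, so
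$$
\psi_k=\sum_in_{ki}\dt_i .
$$

Next we compare the coefficients of $\partial^{m-1}$ and $\partial^{m-2}$ in (\ref{miura}):
$$
\sum_k\psi_k=0,\qquad\sum_{k<l}\psi_k\psi_l+\sum_k(m-k)\partial\psi_k=0 .
$$
Hence $\sum_k\psi_k^2=2\sum_k(m-k)\partial\psi_k$. With $N_{ij}=\sum_kn_{ki}n_{kj}$ and $C_i=2\sum_k(m-k)n_{ki}$, this becomes
$$
\sum_{i,j}N_{ij}\dt_i\dt_j=\sum_iC_i(\si_i-\dt_i^2).
$$
Applying $D_i^2$ and using (\ref{degrees}), we get $C_i=-N_{ii}$. Therefore
\begin{equation}\label{quadratic}
\sum_{i\neq j}N_{ij}\dt_i\dt_j+\sum_iN_{ii}\si_i=0 .
\end{equation}

Take $i\neq j$, ordered as in Lemma \ref{pair}, and apply $D_j^{p+1}D_i$ to (\ref{quadratic}). By (\ref{degrees}) the result is
$$
2(p+1)N_{ij}(D_j^p\pi_i)\pi_j=0 .
$$
So $N_{ij}=N_{ji}=0$. Applying $D_i$ to (\ref{quadratic}) now gives $N_{ii}D_i\si_i=0$.

If $\ell_i^\vee\geqslant2$, then $D_i\si_i\neq0$ by (\ref{nonzero}) and (\ref{degrees}). Thus $N_{ii}=\sum_kn_{ki}^2=0$. As the $n_{ki}$ are integers, they all vanish.
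\end{proof}

We now return to arbitrary $q$ and collect the results on factorization.

\begin{thm}\label{criterion}
Let $\bt$ be a positive real root of a symmetrizable Kac-Moody algebra, and let $m\geqslant2$.
\begin{enumerate}
\item If $(\omega_i,\bt^\vee)=1$ for some $i$, then for all $q$ and all $\la\in\Hc_{\bt,m}$ the element $\theta_{\bt,m}(\la)$ is the product (\ref{complete}) of $m$ explicit factors of weight $-\bt$.
\item If $(\omega_i,\bt^\vee)\neq1$ for all $i$, then for almost all $q$, including $q=1$, and for generic $\la\in\Hc_{\bt,m}$, the element $\theta_{\bt,m}(\la)$ does not split.
\end{enumerate}
\end{thm}
\begin{proof}
The first part was proved in Section 4. For the second, fix one of the finitely many decompositions $m\bt=\mu_1+\ldots+\mu_m$ with $\mu_k\in\Gamma_+\setminus\{0\}$. Consider the condition
\begin{equation}\label{closed}
Y_m\cdots Y_1\in\C\,\theta_{\bt,m}(\la)\quad\mbox{for some non-zero}\ Y_k\in U^-_{\mu_k}.
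\end{equation}
It is given by multihomogeneous equations on a product of projective spaces. By elimination theory, it is equivalent to the vanishing of finitely many polynomials over $\mathbb{Q}$ in the structure constants of $U^-$ and the coordinates of $\theta_{\bt,m}(\la)$.

For $q=1$ the algebra $U^-$ has no zero divisors, so (\ref{closed}) implies that $\theta_{\bt,m}(\la)$ splits. By Propositions \ref{degeneration} and \ref{rigid}, it cannot hold for all $\la$. Hence one of these polynomials, say $R$, is non-zero at $q=1$ and some integral $\la_0\in\Hc_{\bt,m}$.

The weight spaces of $U^-$ over $\mathbb{Q}(q)$ have the same dimensions as for $q=1$, \cite[Section 33.1]{L}. Choose bases of monomials in the $f_i$ for the spaces $U^-_\mu$, $\mu\leqslant m\bt$, at $q=1$. They remain bases for almost all $q$, with structure constants in $\mathbb{Q}(q)$ regular at $q=1$. The coefficients of (\ref{main-formula}) at $\la_0$ lie in $\Z[q,q^{-1}]$. So the value of $R$ at $\la_0$ is an element of $\mathbb{Q}(q)$ that is regular and non-zero at $q=1$.

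For almost all $q$, therefore, $R$ is a non-zero regular function of $\la$, and (\ref{closed}) fails for generic $\la$. It remains to do this for each decomposition of $m\bt$.
\end{proof}

For a finite dimensional simple $\g$, the second case occurs exactly when $\bt^\vee$ is the maximal root of a dual root system of type $G_2$, $F_4$ or $E_8$. That is, $\bt$ is the highest short root of $G_2$ or $F_4$, or the maximal root of $E_8$. For these roots and generic $\la$, the element $\theta_{\bt,2}(\la)$ is irreducible in $U(\g_-)$. Each of them has $\ell_i^\vee=2$ for some $i$. So Proposition \ref{factor} still writes $\theta_{\bt,m}$ as a product of $\lfloor m/2\rfloor$ factors of weight $-2\bt$, followed by one of weight $-\bt$ if $m$ is odd.

The proof also shows that, for $q=1$ and $m\geqslant2$, the product attached in \cite{M2} to a simple root $\al_i$ can be a Shapovalov element for generic $\la$ only if $\ell_i^\vee=1$. Indeed, its rightmost factor satisfies $e_jY_1v_\la=0$ for all $j\neq i$. By (\ref{lift}), $D_j\psi_1=0$ for these $j$. Thus $\psi_1$ is a non-zero multiple of $\dt_i$, and Proposition \ref{rigid} applies.

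The second part of Theorem \ref{criterion} concerns factors in $U^-$, not products involving complex powers or extremal projectors. It leaves out, for each $\bt$ and $m$, a finite set of algebraic values of $q$. We expect this set to be empty but have not proved it. Imaginary roots and roots of unity are not treated here.

\begin{thebibliography}{MFF}
\bibitem[AM]{AM} D. Algethami, A. Mudrov, Shapovalov elements and Hasse diagrams, Theoret. and Math. Phys. 216 (2023), 1255--1264.
\bibitem[BGG]{BGG} I. Bernstein, I. Gelfand, S. Gelfand, Structure of representations generated by vectors of highest weight, Funct. Anal. Appl. 5 (1971), no. 1.
\bibitem[CM]{CM} S. Catoiu, I. Musson, Shapovalov elements for $U_q(\mathfrak{sl}(N+1))$, arXiv:2208.05831.
\bibitem[DCK]{DCK} C. De Concini, V. Kac, Representations of quantum groups at roots of 1, Progr. Math. 92, Birkh\"auser, 1990, 471--506.
\bibitem[dG]{dG} W. de Graaf, Constructing homomorphisms between Verma modules, J. Lie Theory 15 (2005), 415--428.
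\bibitem[Do]{Do} V. Dobrev, Singular vectors of quantum group representations for straight Lie algebra roots, Lett. Math. Phys. 22 (1991), 251--266.
\bibitem[ES]{ES} P. Etingof, O. Schiffmann, Lectures on the dynamical Yang-Baxter equations, arXiv:math/9908064.
\bibitem[FW]{FW} D. Fuchs, C. Wilmarth, Projections of singular vectors of Verma modules over rank 2 Kac-Moody Lie algebras, SIGMA 4 (2008), 059.
\bibitem[IM]{IM} K. Iohara, F. Malikov, Rings of skew polynomials and Gel'fand-Kirillov conjecture for quantum groups, arXiv:hep-th/9306138.
\bibitem[K]{K} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem[KK]{KK} V. Kac, D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979), 97--108.
\bibitem[KL]{KL} S. Kumar, G. Letzter, Shapovalov determinant for restricted and quantized restricted enveloping algebras, Pacific J. Math. 179 (1997), 123--161.
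\bibitem[L]{L} G. Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.
\bibitem[MFF]{MFF} F. Malikov, B. Feigin, D. Fuchs, Singular vectors in Verma modules over Kac-Moody algebras, Funct. Anal. Appl. 20 (1986), 103--113.
\bibitem[M1]{M1} A. Mudrov, Factorization of Shapovalov elements, arXiv:2202.06220.
\bibitem[M2]{M2} A. Mudrov, Shapovalov elements of classical and quantum groups, arXiv:2301.02624.
\bibitem[Mu1]{Mus1} I. Musson, Explicit expressions for \v{S}apovalov elements in Type A, arXiv:2203.02813.
\bibitem[Mu2]{Mus2} I. Musson, Geometry and coefficients of \v{S}apovalov elements for KM Lie superalgebras, arXiv:2607.29155.
\bibitem[Sh]{Sh} N. Shapovalov, On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, Funct. Anal. Appl. 6 (1972), 307--312.
\end{thebibliography}

\end{document}
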